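\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{thmId}{Theorem~(\ref{thm:Id})}
\newtheorem*{thmConv}{Theorem~(\ref{thm:Conv})}
\newtheorem*{thmEx}{Theorem~(\ref{thm:Ex})}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{question}[subsubsection]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\UV}{\mathscr{U}}
\newcommand{\Aa}{\mathsf{A}}
\newcommand{\Za}{\mathsf{Z}}
\newcommand{\Ac}{\mathfrak{A}}
\newcommand{\PhiL}{\Phi^{\mathsf{L}}}
\newcommand{\PhiR}{\Phi^{\mathsf{R}}}
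\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title[Smoothing without rationality]{Smoothing and vector bundles of coinvariants\\ without rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H10, 17B69 (primary), 81R10, 18M20 (secondary)}
\keywords{Vertex algebras, mode transition algebras, smoothing, conformal blocks, logarithmic conformal field theory}

\begin{abstract}
Damiolini, Gibney and Krashen proved that a vertex operator algebra $V$ satisfies smoothing exactly when all of its mode transition algebras have strong identity elements. They deduced that, if $V$ is also $C_2$-cofinite, its simple modules give vector bundles on moduli of stable curves. We show that every identity element is strong, and that identities in infinitely many degrees suffice. For $V$ simple, self-dual and $C_2$-cofinite, we prove the converse of the vector bundle theorem, and show that it can be tested on $\Mbar_{0,4}$. Finally, we show that these equivalent conditions do not force rationality: they hold for a simple, self-dual, $C_2$-cofinite, non-rational vertex operator algebra of central charge $-6$. This answers a question of the same authors.
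\end{abstract}

\maketitle

Simple modules over a $C_2$-cofinite vertex operator algebra (VOA) $V$ define coherent sheaves of coinvariants $\VV_g(V;W^\bullet)$ on the moduli stacks $\Mbar_{g,n}$ \cite{DGK22}. These are vector bundles when $V$ is rational \cite{DGT}. Here we determine, for $V$ simple and self-dual, exactly when all of them are vector bundles, and we show that this can happen without rationality.

Our starting point is the work of Damiolini, Gibney and Krashen \cite{DGK}. To a VOA $V$ of CFT type they attach a bigraded algebra $\Ac$, whose diagonal pieces $\Ac_d$ are the \emph{mode transition algebras}. They say that $V$ \emph{satisfies smoothing} if the map comparing coinvariants on a nodal curve and on its normalization extends over the smoothing of the node, by means of an element of $\Ac[\![q]\!]$. Their main results are as follows.
\begin{enumerate}
\item[(I)] $V$ satisfies smoothing if and only if every $\Ac_d$ has a \emph{strong} identity element, that is, one which also acts as the identity in degree $d$ on generalized Verma modules \cite[Theorem 5.0.3]{DGK}.
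\item[(II)] If $V$ is $C_2$-cofinite and satisfies smoothing, then $\VV_g(V;W^\bullet)$ is a vector bundle on $\Mbar_{g,n}$ for all simple $W^1,\dots,W^n$ \cite[Corollary 5.2.6 and Remark 5.2.7]{DGK}.
\item[(III)] If $\Ac_d$ has an identity element, then the map of higher level Zhu algebras $\Aa_d\to\Aa_{d-1}$ is the projection of a product of rings $\Ac_d\times\Aa_{d-1}$ \cite[Theorem 6.0.1]{DGK}.
\end{enumerate}

Our first result removes the word ``strong'' from (I), weakens ``every'' to ``infinitely many'', and gives a converse to (III). It needs no cofiniteness assumption. We write $V_+=\bigoplus_{j>0}V_j$.

\begin{thmId}
Let $V$ be a VOA of CFT type. A one-sided identity element of $\Ac_d$ is always a strong identity element, and $V$ satisfies smoothing if and only if $\Ac_d$ has an identity element for infinitely many $d$. If $V_+$ is not an ideal, this holds if and only if $\Aa_d\to\Aa_{d-1}$ is the projection onto a direct factor for infinitely many $d$.
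\end{thmId}

The condition on $V_+$ holds if the central charge is nonzero, or if $V\neq\CC\vac$ is simple.

We next turn to (II). Call $V$ \emph{strongly finite} if it is simple, self-dual, $C_2$-cofinite and of CFT type.

\begin{thmConv}
For $V$ strongly finite, the following are equivalent:
\begin{enumerate}
\item[(a)] $V$ satisfies smoothing;
\item[(b)] $\Ext^1_V(N,K)=0$ for all simple modules $N,K$ of different conformal weights;
\item[(c)] on every $\Mbar_{g,n}$, all sheaves $\VV_g(V;W^\bullet)$ given by simple modules are vector bundles;
\item[(d)] the same holds on a single $\Mbar_{g,n}$ with $n\geq 3$ and $(g,n)\neq(0,3)$.
\end{enumerate}
\end{thmConv}

The closest earlier results allow non-simple modules at the marked points. Zhang \cite{Zhang} used indecomposable projective modules to produce sheaves on $\Mbar_{0,n}$ that are not locally free, for every $C_2$-cofinite $V$ having a module not generated by its lowest weight vectors. Gao and Liu \cite{GL} equate smoothing with a Morita-type equivalence for the Zhu algebra, and with local freeness of the coherent sheaves of coinvariants of arbitrary modules. Restricting to simple modules, as (II) does, changes the problem: by Proposition~\ref{prop:Sharp}, the converse of (II) is false for general $C_2$-cofinite $V$. Our proof of Theorem~\ref{thm:Conv} uses the rigidity theorem in the recent preprint \cite{McR}, and the simple projective objects of \cite{GR}. None of our other results depends on these two papers.

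It is natural to expect that ``$V$ is rational'' can be added to the list. Whether a $C_2$-cofinite, non-rational VOA can satisfy smoothing is asked in the introduction of \cite{DGK}. The triplet algebras do not \cite[Proposition 9.1.4]{DGK}. The non-rational VOAs known to satisfy smoothing are Heisenberg VOAs \cite{DGK,DGK24}, the $\beta\gamma$-system \cite{BFOY}, and simple affine VOAs at non-integral admissible levels \cite{AL}, and none of these is $C_2$-cofinite. We show that the expectation is wrong.

\begin{thmEx}
There is a strongly finite VOA of central charge $-6$ which is not rational and satisfies smoothing. Its simple modules define vector bundles on every $\Mbar_{g,n}$.
\end{thmEx}

To our knowledge, this is the first non-rational VOA shown to satisfy smoothing and to give vector bundles in all genera. The algebra itself is not new. It belongs to a series of simple current extensions constructed by Creutzig, Kanade and Linshaw \cite{CKL}, which \cite[\S 9.1]{DGK} proposes as test cases.

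\subsection*{Plan of the paper}
Section~\ref{sec:Back} fixes notation and lists the results we quote. Theorem~\ref{thm:Id} is proved in Section~\ref{sec:Id}. In Section~\ref{sec:Wt} we express smoothing for $C_2$-cofinite VOAs in terms of conformal weights. This is applied in Section~\ref{sec:Conv} to prove Theorem~\ref{thm:Conv}, and in Section~\ref{sec:Ex} to prove Theorem~\ref{thm:Ex}. Section~\ref{sec:Sharp} shows that two of our hypotheses are necessary, and Section~\ref{sec:Q} records what remains open.

\section{Background on mode transition algebras and coinvariants}\label{sec:Back}

Throughout, $V=\bigoplus_{j\in\NN}V_j$ is a VOA of CFT type over $\CC$, so $V_0=\CC\vac$, and $\omega$ is its conformal vector. Modules are admissible, that is, $\NN$-gradable. The contragredient of $W$ is written $W'$.

\subsection{Mode transition algebras}
We follow \cite[\S\S 2--3]{DGK}. Let $\UV$ be the graded enveloping algebra of $V$, let $\Aa=\Aa_0$ be the Zhu algebra, and let $\PhiL,\PhiR$ be the left and right generalized Verma module functors. Set
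\[P_d=\PhiL(\Aa)_d,\qquad Q_d=\PhiR(\Aa)_{-d}.\]
These are a right and a left $\Aa$-module, and they are quotients of $\UV_d$ and $\UV_{-d}$ respectively. For a left $\Aa$-module $T$ one has $\PhiL(T)_d=P_d\otimes_\Aa T$. Multiplication in $\UV$ induces a map of $\Aa$-bimodules $\langle\ ,\ \rangle\colon Q_d\otimes P_d\to\Aa$. If $u\in\UV_{-d}$ has class $q\in Q_d$, then
\begin{equation}\label{eq:lower}
u\cdot(p\otimes t)=\langle q,p\rangle t\ \in\ T=\PhiL(T)_0 .
\end{equation}
As in \cite{DGK24}, we write $\Za_d\subset\Aa$ for the two-sided ideal spanned by the values of this pairing.

The $d$th mode transition algebra is $\Ac_d=P_d\otimes_\Aa Q_d$. It acts on $P_d$ and $Q_d$ by
\[(p\otimes q)\star p_1=p\langle q,p_1\rangle,\qquad q_1\star(p\otimes q)=\langle q_1,p\rangle q,\]
and either action induces the product of $\Ac_d$. An element is a \emph{strong identity} if it acts as the identity on both $P_d$ and $Q_d$. By \cite[Lemmas B.3.1 and B.3.2]{DGK}, there is an exact sequence
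\begin{equation}\label{eq:seq}
\Ac_d\xrightarrow{\ \mu_d\ }\Aa_d\xrightarrow{\ \pi_d\ }\Aa_{d-1}\longrightarrow 0,
\end{equation}
and $\Ac_d$ acts on $P_d$ through $\mu_d$ and the natural action of $\Aa_d$.

The anti-involution $\theta$ of $\UV$ \cite[\S 3.4]{DGK} induces an anti-involution of $\Aa$ and exchanges $P_d$ with $Q_d$. It satisfies $\theta(pa)=\theta(a)\theta(p)$ and $\theta\langle q,p\rangle=\langle\theta p,\theta q\rangle$. Hence $\theta(\Za_d)=\Za_d$, and $\theta(p\otimes q)=\theta q\otimes\theta p$ defines an anti-involution of $\Ac_d$ exchanging the two actions.

\begin{lem}\label{lem:oneside}
If $e\in\Ac_d$ acts as the identity on one of $P_d$ and $Q_d$, then $e$ is a strong identity.
\end{lem}

\begin{proof}
By symmetry, assume that $e$ acts as the identity on $P_d$. Then $\theta(e)$ acts as the identity on $Q_d$. So $e$ is a left identity of $\Ac_d$ and $\theta(e)$ is a right identity, whence $e=e\star\theta(e)=\theta(e)$.
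\end{proof}

\subsection{Coinduced modules}
For a left $\Aa$-module $T$, the space $\Coind(T)=\bigoplus_d\Hom_\Aa(Q_d,T)$ is an admissible $V$-module under $(u\varphi)(q)=\varphi(qu)$. There is a map of graded $V$-modules
\[\kappa_T\colon\PhiL(T)\to\Coind(T),\qquad \kappa_T(p\otimes t)(q)=\langle q,p\rangle t;\]
see \cite[\S 3.1]{AL}. By \eqref{eq:lower}, its kernel $R(T)$ is the largest graded submodule of $\PhiL(T)$ that vanishes in degree $0$. The following is a one-sided form of \cite[Theorem 3.6]{AL}.

\begin{lem}\label{lem:kappa}
The algebra $\Ac_d$ has a strong identity if and only if $\kappa_T$ is bijective in degree $d$ for all $T$.
\end{lem}

\begin{proof}
If $\sum p_i\otimes q_i$ is a strong identity, then $\varphi\mapsto\sum p_i\otimes\varphi(q_i)$ is inverse to $\kappa_T$ in degree $d$. Conversely, take $T=Q_d$. The preimage of $\mathrm{id}_{Q_d}$ is an element of $\Ac_d$ acting as the identity on $Q_d$, and Lemma~\ref{lem:oneside} applies.
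\end{proof}

\subsection{Coinvariants}
In this subsection $V$ is $C_2$-cofinite. Then $\Aa$ is finite dimensional, and finitely generated modules have finite length and finite dimensional generalized $L_0$-eigenspaces. They form a finite abelian braided monoidal category $(\Mod(V),\boxtimes)$ \cite{Buhl,Huang}. The simple $V$-modules are the quotients $N=\PhiL(S)/R(S)$ for $S$ a simple $\Aa$-module. We call $S$ the \emph{top} of $N$. The conformal weight $h_N$ is the scalar by which $L_0$ acts on $S$.

Let $C$ be a projective nodal curve with coordinatized smooth marked points, at least one on each component, labeled by $W^1,\dots,W^n\in\Mod(V)$. Write $[W^\bullet]_C$ for the space of coinvariants. We use the following facts, in which all isomorphisms are natural in the modules.
\begin{enumerate}
\item[(C1)] The space $[W^\bullet]_C$ is finite dimensional, right exact in each $W^i$, and multiplicative over connected components. For simple modules and stable curves, these spaces are the fibers of the coherent sheaf $\VV_g(V;W^\bullet)$ on $\Mbar_{g,n}$ \cite{DGT,DGK22}.
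\item[(C2)] Adding a marked point labeled by $V$ does not change $[W^\bullet]_C$ \cite[Theorem 4.3.1]{DGT}.
\item[(C3)] If $\widetilde C$ is the normalization of $C$ at one node, then $[W^\bullet]_C\cong[W^\bullet\otimes\Ac]_{\widetilde C}$. Here $\Ac=\PhiL(\Aa)\otimes_\Aa\PhiR(\Aa)$ is placed at the two preimages of the node, and $\theta$ turns its right action into a left action \cite[Lemma 4.4.4]{DGK}.
\item[(C4)] The dual of $[W^1\otimes W^2\otimes W^3]_{\PP^1}$ is $\Hom_V(W^2\boxtimes W^3,(W^1)')$. Indeed, for the points $\infty,1,0$, invariance of a functional is the Jacobi identity defining $P(1)$-intertwining maps, and $\boxtimes$ represents these maps \cite{HLZ}.
\end{enumerate}

\section{Smoothing via identity elements}\label{sec:Id}

In this section $V$ is an arbitrary VOA of CFT type.

\begin{thm}\label{thm:Id}
Let $d\in\NN$.
\begin{enumerate}
\item[(a)] A left or right identity element of $\Ac_d$ is a strong identity.
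\item[(b)] If $\Ac_d$ has an identity element, then so does $\Ac_m$ for every $m\leq d-2$.
\item[(c)] Suppose that $V_+$ is not an ideal and $d\geq2$. If the ring $\ker(\pi_d)$ has an identity element, that is, if $\pi_d$ is the projection onto a direct factor, then $\Ac_d$ has an identity element.
\end{enumerate}
Consequently, $V$ satisfies smoothing if and only if $\Ac_d$ has an identity element for infinitely many $d$. If $V_+$ is not an ideal, this holds if and only if $\pi_d$ is the projection onto a direct factor for infinitely many $d$.
\end{thm}

\subsection{Modules with a vanishing graded component}
The conformal structure forces $\Za_d$ to be almost all of $\Aa$. To see this we use vacuum-like vectors \cite{Li}, \cite[\S 4.7]{LL}: if $v$ is an element of a module $W$ with $L_{-1}v=0$, then $a\mapsto a_{(-1)}v$ is a module map $V\to W$ taking $\vac$ to $v$. In particular $L_0v=L_1v=0$.

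\begin{lem}\label{lem:sl2}
Let $w$ be an element of a module with $L_1w=0$. If a power of $L_{-1}$ kills $w$, then $L_{-1}w=0$, and so $L_0w=0$.
\end{lem}

\begin{proof}
Assume $w\neq0$, and let $k\geq0$ be maximal with $v=L_{-1}^kw\neq0$. Then $L_{-1}v=0$, so $L_0v=L_1v=0$. If $k\geq1$, the Virasoro relations give $L_1v=kL_{-1}^{k-1}(2L_0+k-1)w$. Therefore
\[0=L_{-1}L_1v=k(2L_0-k-1)v=-k(k+1)v,\]
a contradiction.
\end{proof}

\begin{lem}\label{lem:gap}
Let $W$ be a graded module, and let $w\neq0$ lie in its lowest nonzero component $W_m$. Suppose $W_d=0$ for some $d>m$. Then there is a module map $V\to W$ taking $\vac$ to $w$ and $V_j$ into $W_{m+j}$. If $d\geq m+2$, then $V_+$ is an ideal.
\end{lem}

\begin{proof}
We have $L_1w=0$ and $L_{-1}^{d-m}w=0$. So $L_{-1}w=0$ by Lemma~\ref{lem:sl2}, which gives the map. Its kernel $I$ is a proper graded ideal containing $V_{d-m}$. If $d-m\geq2$, the class of $\omega$ in $V/I$ is killed by $L_1$ and by $L_{-1}^{d-m-2}$. Lemma~\ref{lem:sl2} then gives $2\omega=L_0\omega\in I$. Hence $V_+=\omega_{(1)}V\subset I$, and so $V_+=I$.
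\end{proof}

\begin{prop}\label{prop:Z}
For every $d$ one has $\dim\Aa/\Za_d\leq1$. If $d\geq2$ and $V_+$ is not an ideal, then $\Za_d=\Aa$.
\end{prop}

\begin{proof}
Since $\Za_0=\Aa$, we may assume that $d\geq1$ and that $T=\Aa/\Za_d$ is nonzero. Let $W$ be the quotient of $\PhiL(T)$ by the submodule generated by $\PhiL(T)_d$. By \eqref{eq:lower}, the degree $0$ part of this submodule is $\Za_dT=0$. Thus $W_0=T$ and $W_d=0$, and $W$ is generated by the class of $1$ in $T$. Lemma~\ref{lem:gap} gives a graded surjection $V\to W$, so $\dim T\leq\dim V_0=1$. The same lemma shows that $V_+$ is an ideal if $d\geq2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Id}}
Write $P$, $Q$, $\Za$ for $P_d$, $Q_d$, $\Za_d$.

(a) Using $\theta$, we may assume that $e$ is a left identity. It acts on $P$ as an idempotent endomorphism of right $\Aa$-modules, so $P^\circ=(1-e)P$ is a direct summand. By Lemma~\ref{lem:oneside}, it is enough to show that $P^\circ=0$.

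Since $1-e$ kills $\Ac_d=P\otimes_\Aa Q$, we have $P^\circ\otimes_\Aa Q=0$. The formula $p\langle q,p_1\rangle=(p\otimes q)\star p_1$ then gives $P^\circ\Za=0$. Suppose that $P^\circ\neq0$. By Proposition~\ref{prop:Z}, the ring $\Aa/\Za$ is $\CC$, and $P^\circ$ is a nonempty direct sum of copies of $\Aa/\Za$. So $P^\circ\otimes_\Aa Q=0$ implies $Q=\Za Q$. Applying $\theta$ gives $P=P\Za$. But then
\[P^\circ=(1-e)P\Za=P^\circ\Za=0,\]
a contradiction.

(b) We may assume that $d\geq2$. We may also assume that $V\neq\CC\vac$, since otherwise $\Ac_m=0$ for all $m>0$. By (a) and Lemma~\ref{lem:kappa}, every $\kappa_T$ is bijective in degree $d$.

We first show that $V_+$ is not an ideal. If it were, the kernel of $\PhiL(V_0)\to V\to V/V_+$ would be a submodule consisting of all components of positive degree. It would lie in $R(V_0)$, so $\PhiL(V_0)_d=0$ and hence $V_d=0$. Then $L_{-1}^{d-2}\omega=0$, and Lemma~\ref{lem:sl2} gives $\omega=0$. This forces $V=\CC\vac$, which was excluded.

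Now let $W$ be the kernel or the cokernel of some $\kappa_T$. Since $W_d=0$ and $V_+$ is not an ideal, Lemma~\ref{lem:gap} shows that $W_m=0$ for $m\leq d-2$. By Lemma~\ref{lem:kappa}, the algebra $\Ac_m$ has a strong identity for these $m$.

(c) By \eqref{eq:seq}, the identity of $\ker(\pi_d)$ is $\mu_d(e)$ for some $e\in\Ac_d$. For $x\in\Ac_d$ and $p\in P$ we have
\[e\star(x\star p)=\mu_d(e)\mu_d(x)p=\mu_d(x)p=x\star p.\]
By Proposition~\ref{prop:Z}, $P=P\Za=\Ac_d\star P$. So $e$ acts as the identity on $P$, and Lemma~\ref{lem:oneside} applies.

The last two assertions follow by combining (a), (b) and (c) with (I) and (III). \qed

\section{Smoothing and conformal weights}\label{sec:Wt}

Here $V$ is $C_2$-cofinite. We show that identity elements can be detected on simple $\Aa$-modules, even though $\Aa$ need not be semisimple.

\begin{prop}\label{prop:simple}
The algebra $\Ac_d$ has an identity element if and only if $R(S)_d=0$ for every simple $\Aa$-module $S$.
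\end{prop}

\begin{proof}
Necessity follows from Theorem~\ref{thm:Id}(a) and Lemma~\ref{lem:kappa}. For sufficiency, note that $P=P_d$ and $Q=Q_d$ are finite dimensional. Choose a basis $q_1,\dots,q_r$ of $Q$, and define a map of right $\Aa$-modules
\[f\colon P\to\Aa^r,\qquad f(p)=(\langle q_i,p\rangle)_i .\]
The kernel of $f\otimes T\colon P\otimes_\Aa T\to T^r$ is $R(T)_d$.

We claim that $f\otimes T$ is injective for every finite dimensional $T$. This holds by assumption for $T$ simple. Suppose that it holds for a submodule $T_1\subset T$ and for $T/T_1$. An element of $\ker(f\otimes T)$ maps to zero in $P\otimes_\Aa(T/T_1)$, so it comes from some $x\in P\otimes_\Aa T_1$. Since $T_1^r\subset T^r$, we get $(f\otimes T_1)(x)=0$, and so $x=0$. The claim follows by induction on length.

Take for $T$ the linear dual $P^*$. For a right module $X$, the linear dual of $X\otimes_\Aa P^*$ is $\Hom_\Aa(X,P)$. So the claim says that composition with $f$ maps $\Hom_\Aa(\Aa^r,P)$ onto $\Hom_\Aa(P,P)$. Lifting $\mathrm{id}_P$, we find $p_1,\dots,p_r\in P$ with $\sum p_i\langle q_i,p\rangle=p$ for all $p\in P$. By Lemma~\ref{lem:oneside}, $\sum p_i\otimes q_i$ is a strong identity.
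\end{proof}

\begin{cor}\label{cor:Wt}
The following are equivalent:
\begin{enumerate}
\item[(a)] $V$ satisfies smoothing;
\item[(b)] $\PhiL(S)$ is simple for every simple $\Aa$-module $S$;
\item[(c)] $\Ext^1_V(N,K)=0$ in $\Mod(V)$ for all simple $N,K$ with $h_N\neq h_K$.
\end{enumerate}
They hold if no two conformal weights of simple modules differ by a nonzero integer. If they fail, there is a non-split exact sequence
\begin{equation}\label{eq:E}
0\to K\to E\to N\to0
\end{equation}
with $K$ and $N$ simple, in which $E$ is a quotient of $\PhiL(S)$ for $S$ the top of $N$.
\end{cor}

\begin{proof}
Conditions (a) and (b) are equivalent by Proposition~\ref{prop:simple} and Theorem~\ref{thm:Id}.

Suppose that $R(S)\neq0$ for some simple $S$. Let $E$ be the quotient of $\PhiL(S)$ by a maximal proper submodule of $R(S)$. This gives \eqref{eq:E}, with $h_K-h_N\in\ZZ_{>0}$. The sequence does not split, because $E$ is generated by its lowest weight space $S$. This proves that (c) implies (b), as well as the last two assertions.

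Conversely, let $E$ be a non-split extension of $N$ by $K$, with $N,K$ simple and $h_N\neq h_K$. Since $E$ is indecomposable, $h_K-h_N\in\ZZ$. After passing to contragredients, we may assume $h_K-h_N>0$. The lowest weight space of $E$ is then the top $S$ of $N$. It generates a submodule mapping onto $N$, which must be $E$. So $\PhiL(S)$ is not simple.
\end{proof}

\subsubsection{Relation to the literature}
For $\Aa$ semisimple, the equivalence of (a) and (b) is proved in \cite{DGK24}, where both are also shown to be equivalent to rationality. Condition (c) is close to Zhang's criterion for projective covers to be generated by lowest weight vectors \cite{Zhang}, and the relation between such generation properties and smoothing is studied in \cite{GL}. The degreewise statement, Proposition~\ref{prop:simple}, is needed in Section~\ref{sec:Sharp}.

\section{Smoothing from local freeness}\label{sec:Conv}

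\begin{thm}\label{thm:Conv}
For $V$ strongly finite, the following are equivalent:
\begin{enumerate}
\item[(a)] $V$ satisfies smoothing;
\item[(b)] $\Ext^1_V(N,K)=0$ for all simple $N,K$ with $h_N\neq h_K$;
\item[(c)] on every $\Mbar_{g,n}$, all sheaves $\VV_g(V;W^\bullet)$ given by simple modules are vector bundles;
\item[(d)] the same holds on a single $\Mbar_{g,n}$ with $n\geq 3$ and $(g,n)\neq(0,3)$.
\end{enumerate}
\end{thm}

The idea is that a rational tail carrying $N$ and $V$ lets us insert the module $E$ of \eqref{eq:E}, although all labels are simple. We then choose the remaining labels so that coinvariants distinguish $E$ from $N$. Throughout this section, $V$ is strongly finite.

\subsection{Fusion products and gluing}
By \cite{McR}, the category $\Mod(V)$ is modular, that is, a factorizable finite ribbon category, and duals are given by contragredients. By \cite{GR}, every factorizable pivotal finite tensor category over $\CC$ has a simple projective object. By rigidity, $\boxtimes$ is exact in each variable, and the product of a projective object with any object is projective \cite[Propositions 4.2.1 and 4.2.12]{EGNO}.

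For $X\neq0$, the evaluation $X'\boxtimes X\to V$ is surjective, since $V$ is simple. Hence every $Y$ is a quotient of $X'\boxtimes X\boxtimes Y$. In particular, products of nonzero modules are nonzero.

\begin{lem}\label{lem:fusion}
For $E$ as in \eqref{eq:E}, there are simple modules $T^1,T^2$ and a surjection $T^1\boxtimes T^2\to E'$.
\end{lem}

\begin{proof}
Let $T^1$ be simple and projective, and put $Y=(T^1)'\boxtimes E'$. Then $T^1\boxtimes Y$ surjects onto $E'$. A composition series of $Y$ induces a filtration of $T^1\boxtimes Y$ with subquotients $T^1\boxtimes T$, where $T$ runs over the composition factors of $Y$. These subquotients are projective, so $T^1\boxtimes Y$ is their direct sum. The module $E'$ is a non-split extension of simple modules, so it has a unique maximal submodule. Therefore one of the summands maps onto $E'$.
\end{proof}

\begin{lem}\label{lem:glue}
Let $\widetilde C$ be the normalization of $C$ at one node. Let $N$ be a simple module with top $S$, and let $E$ be any quotient of $\PhiL(S)$. There is a surjection, natural in $W^\bullet$,
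\[[W^\bullet]_C\longrightarrow[W^\bullet\otimes E\otimes N']_{\widetilde C},\]
where $E$ and $N'$ label the two preimages of the node.
\end{lem}

\begin{proof}
The map of bimodules $\Aa\to\operatorname{End}_\CC(S)=S\otimes S^*$ is surjective. Inducing on both sides gives a surjection $\Ac\to\PhiL(S)\otimes\PhiR(S^*)$. As a left module via $\theta$, the second factor is the generalized Verma module on the top of $N'$. So $\Ac$ surjects onto $E\otimes N'$. The result follows from (C3), since coinvariants preserve surjections.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Conv}}
Conditions (a) and (b) are equivalent by Corollary~\ref{cor:Wt}. Condition (a) implies (c) by (II), and (c) implies (d). It remains to suppose that (a) fails, to fix $(g,n)$ as in (d), and to find a sheaf on $\Mbar_{g,n}$ that is not locally free. Choose $K$, $E$, $N$ as in \eqref{eq:E}.

Consider pointed curves $D$ with one distinguished marked point $x$, whose other marked points are labeled by simple modules $W^\bullet$. Say that $D$ \emph{detects} $K$ if the map
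\[[K\otimes W^\bullet]_D\to[E\otimes W^\bullet]_D\]
is nonzero, where $K$ and $E$ are placed at $x$. By (C1), this is equivalent to
\begin{equation}\label{eq:jump}
\dim[E\otimes W^\bullet]_D>\dim[N\otimes W^\bullet]_D .
\end{equation}
The property of detecting $K$ is preserved by three operations:
\begin{itemize}
\item adding a point labeled by $V$, by (C2);
\item taking the disjoint union with a labeled curve having nonzero coinvariants, by (C1);
\item gluing two points labeled by $T$ and $T'$, for $T$ simple, by the surjectivity and naturality in Lemma~\ref{lem:glue}.
\end{itemize}
Since $V\cong V'$, the first and third operations allow us to add a non-separating node to any component.

\emph{Step 1: some stable curve $D$ of genus $g$ with $n-1$ marked points detects $K$.}
Take $T^1,T^2$ from Lemma~\ref{lem:fusion}. The composite $T^1\boxtimes T^2\to E'\to K'$ is nonzero. By (C4), the line $D_0=\PP^1$, with $x$ and two points labeled by $T^1$ and $T^2$, detects $K$.

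If $n\geq4$, we obtain $D$ from $D_0$ by adding $n-4$ points labeled by $V$ and $g$ non-separating nodes.

If $n=3$, then $g\geq1$. Choose a simple module $T^3$ whose contragredient is a quotient of the nonzero module $(T^1)'\boxtimes(T^2)'$. By (C4), a line with labels $(T^1)'$, $(T^2)'$, $T^3$ has nonzero coinvariants. Glue it to $D_0$ at two points, matching $T^i$ with $(T^i)'$ for $i=1,2$. The result is a stable curve of genus one with one marked point on each of its two components. We obtain $D$ by adding $g-1$ non-separating nodes.

\emph{Step 2: two fibers have different dimensions.}
Let $W^\bullet$ be the $n-2$ simple labels of $D$, and consider the sheaf $\VV_g(V;N,V,W^\bullet)$ on $\Mbar_{g,n}$. All of its labels are simple.

Let $C_1$ be the curve $D$, with $N$ at $x$ and $V$ at a new smooth point. By (C2), the fiber at $C_1$ is $[N\otimes W^\bullet]_D$.

Let $C_2$ be obtained by attaching to $D$, at $x$, a line with two marked points labeled by $N$ and $V$. By Lemma~\ref{lem:glue}, the fiber at $C_2$ surjects onto
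\[[E\otimes W^\bullet]_D\otimes[N'\otimes V\otimes N]_{\PP^1}.\]
The second factor is one dimensional by (C4).

Both curves are stable, and by \eqref{eq:jump} the fiber at $C_2$ has strictly larger dimension than the fiber at $C_1$. Since $\Mbar_{g,n}$ is connected, the sheaf is not locally free. \qed

\section{A non-rational strongly finite VOA that satisfies smoothing}\label{sec:Ex}

\subsection{Background on the triplet algebra}
Let $\ZZ\alpha$ be the lattice with $(\alpha,\alpha)=6$. Give its lattice vertex algebra $V_{\ZZ\alpha}$ the conformal vector
\[\omega_\alpha=\tfrac1{12}\alpha(-1)^2\vac+\tfrac13\alpha(-2)\vac,\]
of central charge $-7$. The triplet algebra $\Wc(3)$ is the kernel on $V_{\ZZ\alpha}$ of the screening operator $\sigma_0=\operatorname{Res}_zY(e^{-\alpha/3},z)$. We use three known facts.
\begin{enumerate}
\item[(T1)] The VOA $\Wc(3)$ is simple, $C_2$-cofinite and of CFT type, with $\Wc(3)_1=0$. It has six simple modules $X_s^\pm$, for $s=1,2,3$, with $X_1^+=\Wc(3)$. The conformal weights of $X_1^+,X_2^+,X_3^+$ are $0,-\frac14,-\frac13$, and those of $X_1^-,X_2^-,X_3^-$ are $\frac74,1,\frac5{12}$ \cite{AM}.
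\item[(T2)] The kernel of $\sigma_0$ on $V_{\ZZ\alpha+\alpha/2}$ is $X_1^-$ \cite{AM,AM2}; see also \cite[\S 4]{CKL}.
\item[(T3)] One has $X_1^-\boxtimes X_s^\pm\cong X_s^\mp$ \cite{TW}.
\end{enumerate}

Let $\beta$ be orthogonal to $\alpha$, with $(\beta,\beta)=2$. The VOA $F^0=V_{\ZZ\beta}=L_1(\mathfrak{sl}_2)$, with its usual conformal vector $\omega_\beta$, is rational and $C_2$-cofinite. Its simple modules are $F^0$ and $F^1=V_{\ZZ\beta+\beta/2}$, of conformal weights $0$ and $\frac14$, and $F^1\boxtimes F^i\cong F^{1-i}$. Put
\[U=\Wc(3)\otimes F^0,\qquad J=X_1^-\otimes F^1 .\]
The VOA $U$ is $C_2$-cofinite. Its simple modules are the $X_s^\pm\otimes F^i$, and their fusion products are computed factor by factor \cite{McRD}. In particular,
\begin{equation}\label{eq:J}
J\boxtimes(X_s^\pm\otimes F^i)\cong X_s^\mp\otimes F^{1-i}.
\end{equation}

\subsection{The construction}
The vector $(\alpha+\beta)/2$ has norm $2$, and
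\[\Lambda=\ZZ\beta+\ZZ\tfrac{\alpha+\beta}2\]
is the root lattice of type $A_2$. Its lattice vertex algebra is simple and $\ZZ/2$-graded:
\[V_\Lambda=(V_{\ZZ\alpha}\otimes F^0)\oplus(V_{\ZZ\alpha+\alpha/2}\otimes F^1).\]
We give it the conformal vector $\omega=\omega_\alpha+\omega_\beta$, of central charge $-6$. The vector $\alpha/3$ lies in the dual lattice of $\Lambda$. For $\lambda\in\Lambda$, the weight of $e^\lambda$ is the integer
\[\tfrac12(\lambda,\lambda)-\tfrac13(\alpha,\lambda)=\tfrac12\bigl(\lambda-\tfrac\alpha3,\lambda-\tfrac\alpha3\bigr)-\tfrac13 .\]
So $V_\Lambda$ is $\NN$-graded, with finite dimensional weight spaces.

Let $\mathcal Y$ be the intertwining operator obtained by skew-symmetry from the action of $V_\Lambda$ on its module $V_{\Lambda-\alpha/3}$, and set
\[\sigma=\operatorname{Res}_z\mathcal Y(e^{-\alpha/3},z)\colon V_\Lambda\to V_{\Lambda-\alpha/3}.\]
The commutator formula gives $\sigma(a_{(n)}b)=(\sigma a)_{(n)}b+a_{(n)}\sigma b$, so $\ker\sigma$ is a vertex subalgebra. On each of the two summands of $V_\Lambda$, the map $\sigma$ is a nonzero multiple of $\sigma_0\otimes\mathrm{id}$. By (T2),
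\begin{equation}\label{eq:V}
V:=\ker\sigma=U\oplus J .
\end{equation}
This subalgebra contains $\omega$.

\begin{thm}\label{thm:Ex}
The VOA $V$ of \eqref{eq:V} is strongly finite, is not rational, and satisfies smoothing. For all simple $V$-modules $W^1,\dots,W^n$, the sheaf $\VV_g(V;W^\bullet)$ is a vector bundle on $\Mbar_{g,n}$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:Ex}}
For a subspace $B$ of a vertex algebra and a subspace $X$ of a module, write $B\cdot X$ for the span of all $b_{(n)}x$. We use two standard facts \cite[\S 4.5]{LL}. First, the submodule generated by $X$ is $V\cdot X$. Second, over a simple vertex algebra, $Y(b,z)x\neq0$ whenever $b$ and $x$ are nonzero.

\begin{lem}
The VOA $V$ is strongly finite and not rational.
\end{lem}

\begin{proof}
The conformal weight of $J$ is $\frac74+\frac14=2$. So $V$ is of CFT type, and $V_1=\vac\otimes F^0_1$. In particular $L_1V_1=0$. Simple modules over the $C_2$-cofinite VOA $U$ are $C_2$-cofinite \cite{Buhl}, so $V$ is $C_2$-cofinite.

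The $U$-modules $U$ and $J$ are simple and not isomorphic, so a nonzero proper ideal of $V$ would equal $J$. We would then have $J\cdot J\subset J\cap U=0$, which is impossible inside the simple vertex algebra $V_\Lambda$. Thus $V$ is simple. Since $L_1V_1=0$, it is self-dual by \cite{Li}.

If $V$ were rational, the admissible $V$-module $V_\Lambda$ would admit a $V$-linear projection $\rho$ onto $V$. The vector $v=\alpha(-1)\vac\in V_\Lambda$ has weight one. The term $\frac13\alpha(-2)\vac$ of $\omega$ contributes $-\frac23\alpha(1)$ to $L_1$, so $L_1v=-4\cdot\vac$. Then $\rho(v)\in V_1$ satisfies $L_1\rho(v)=-4\cdot\vac$, contradicting $L_1V_1=0$.
\end{proof}

\begin{lem}\label{lem:weights}
Every simple $V$-module has conformal weight $0$ or $-\frac13$.
\end{lem}

\begin{proof}
Let $N$ be a simple $V$-module. Its weights lie in $h_N+\NN$ and its weight spaces are finite dimensional. So it has finite length over $U$ \cite{Huang}, and contains a simple $U$-submodule $N^0$. Then $N=V\cdot N^0=N^0+J\cdot N^0$.

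The $U$-module $J\cdot N^0$ is nonzero, since $V$ is simple. It is a quotient of $J\boxtimes N^0$, since the action of $J$ on $N^0$ is an intertwining operator. By \eqref{eq:J}, we conclude that
\[N\cong(X_s^\pm\otimes F^0)\oplus(X_s^\mp\otimes F^1)\]
as a $U$-module, for some $s$ and some choice of sign. By (T1), the conformal weights of the two summands are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
X_s^\pm & X_1^+ & X_2^+ & X_3^+ & X_1^- & X_2^- & X_3^-\\ \hline
X_s^\pm\otimes F^0 & 0 & -\frac14 & -\frac13 & \frac74 & 1 & \frac5{12}\\
X_s^\mp\otimes F^1 & 2 & \frac54 & \frac23 & \frac14 & 0 & -\frac1{12}
\end{array}
\]
The two weights must differ by an integer. This leaves the columns $X_1^+$, $X_3^+$ and $X_2^-$, in which the smaller weight is $0$, $-\frac13$ and $0$ respectively.
\end{proof}

By Lemma~\ref{lem:weights}, no two conformal weights of simple $V$-modules differ by a nonzero integer. So $V$ satisfies smoothing by Corollary~\ref{cor:Wt}, and the statement on vector bundles follows from (II). This proves Theorem~\ref{thm:Ex}. \qed

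\begin{remark}
Question 9.1.1 of \cite{DGK} asks whether every $C_2$-cofinite, non-rational VOA that is not generated in degree one has a generalized Verma module, with $L_0$ scalar in degree zero, containing a nonzero submodule of strictly larger weights. The answer is negative. For the algebra \eqref{eq:V}, the space $V_1$ generates only $F^0$, while $R(T)=0$ for every $\Aa$-module $T$ by (I) and Lemma~\ref{lem:kappa}.
\end{remark}

\subsubsection{Relation to the literature}
The algebra \eqref{eq:V} is the case $p=3$ of the extensions of $\Wc(p)\otimes L_{p-2}(\mathfrak{sl}_2)$ in \cite{CKL}. The failure of smoothing for $\Wc(3)$ found in \cite[\S 9.1]{DGK} comes from extensions such as that of $X_1^+$ by $X_2^-$, whose weights are $0$ and $1$. Over $V$, the module $X_2^-\otimes F^0$ is joined by $X_2^+\otimes F^1$, which has weight $0$, and so the gap closes.

\section{Square-zero extensions of lattice VOAs}\label{sec:Sharp}

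The following examples show that no fixed finite set of degrees suffices in Theorem~\ref{thm:Id}, and that Theorem~\ref{thm:Conv} does not extend to all $C_2$-cofinite VOAs.

\begin{prop}\label{prop:Sharp}
For every $k\in\NN$ there is a $C_2$-cofinite VOA $V$ of CFT type such that:
\begin{enumerate}
\item[(a)] all sheaves $\VV_g(V;W^\bullet)$ given by simple modules are vector bundles;
\item[(b)] $\Ac_d$ has an identity element for all $d\leq k$, but $V$ does not satisfy smoothing.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma$ be a positive definite even unimodular lattice of minimal norm greater than $2k$. One may take a Barnes--Wall lattice of rank $2^{2r+1}$ with $r$ large, whose minimal norm is $2^r$ \cite{CS}. Choose $y\in\Gamma\setminus2\Gamma$, and let $\Gamma_0=\{x\in\Gamma:(x,y)\in2\ZZ\}$, a sublattice of index two.

The VOA $U=V_{\Gamma_0}$ is rational and $C_2$-cofinite. Its simple modules correspond to the four cosets of $\Gamma_0$ in $\Gamma\cup(\Gamma+y/2)$, and fusion is addition of cosets. Let $M=V_{\Gamma\setminus\Gamma_0}$, whose conformal weight is an integer $h>k$. Let $V=U\oplus M$ be the square-zero extension \cite{Li}, \cite[\S 4.8]{LL}, in which $M$ is an ideal with $M\cdot M=0$. It is of CFT type, and it is $C_2$-cofinite by \cite{Buhl}.

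(a) For a simple $V$-module $N$, the subspace $M\cdot N$ is a submodule, and $M\cdot(M\cdot N)=0$ by weak associativity. Hence $M\cdot N=0$. So the simple $V$-modules are the simple $U$-modules, with $M$ acting by zero. The decomposition $V=U\oplus M$ is preserved by the Virasoro algebra, so it induces a decomposition of the chiral Lie algebra of any family of curves. The summand given by $M$ acts by zero on simple modules. Thus $\VV_g(V;W^\bullet)=\VV_g(U;W^\bullet)$, which is a vector bundle by \cite{DGT}.

(b) Let $S$ be a simple $\Aa$-module, and let $N=U\cdot S\subset\PhiL(S)$. Since $U$ is rational, $N$ is a simple $U$-module. We have $\PhiL(S)=N+M\cdot N$, and $M$ kills the simple quotient of $\PhiL(S)$, so $R(S)=M\cdot N$. This is a quotient of the simple $U$-module $M\boxtimes N$. It can be nonzero only if $h_{M\boxtimes N}-h_N$ is a positive integer.

For $N=M$, this difference is $-h$. For the two cosets in $\Gamma+y/2$, it lies in $\frac12+\ZZ$, because $(x,y)$ is odd for $x\in\Gamma\setminus\Gamma_0$. For $N=U$, it equals $h$. So in all cases $R(S)_d=0$ for $d<h$, and Proposition~\ref{prop:simple} gives identity elements for $d\leq k$. Finally, $\PhiL(V_0)$ surjects onto the non-simple module $V$, so smoothing fails by Corollary~\ref{cor:Wt}.
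\end{proof}

\section{Questions}\label{sec:Q}

The algebras of Proposition~\ref{prop:Sharp} are not simple, and our proof of Theorem~\ref{thm:Conv} uses self-duality as well as simplicity.

\begin{question}
Does Theorem~\ref{thm:Conv} hold for every simple $C_2$-cofinite VOA of CFT type?
\end{question}

The case $(g,n)=(0,3)$ must be excluded from Theorem~\ref{thm:Conv}(d), since $\Mbar_{0,3}$ is a point. Our argument does not treat $n\leq2$.

\begin{question}
Let $V$ be strongly finite. If the vacuum sheaves $\VV_g(V;V)$ on $\Mbar_{g,1}$ are vector bundles for all $g\geq1$, does $V$ satisfy smoothing?
\end{question}

\end{document}
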